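\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{opq}{Open Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}

\title{The Matching Process and Independent Process\\ in Random Hypergraphs via Two Cut-off Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and Bennett determined the sizes of the random greedy matching and the random greedy independent set in a sparse random hypergraph with a given degree sequence. In this note we give one short proof of both theorems, and we drop their conditions on the maximum degree. We generate the hypergraph using two cut-off lines and count the unpaired points in three ways. Comparing the counts gives a single scalar differential equation. The argument uses no martingales, no local limits and no general theorem on the differential equations method.
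\end{abstract}

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph. A set of edges of $H$ is a \textbf{matching} if no two of them meet, and a set of vertices is \textbf{independent} if no edge lies inside it. The \textbf{matching process} starts with the empty matching and repeatedly adds an edge chosen uniformly from those that can still be added, until there are none. The \textbf{independent process} grows an independent set in the same way. An edge or vertex that cannot be added now can never be added later. So, equivalently, each process scans its candidates in a uniformly random order and accepts each one that fits.

Throughout, $r\ge2$ is fixed and $n\to\infty$. An event holds \textbf{with high probability} (whp) if its probability tends to $1$. Let $\bn=(n_1,\dots,n_\Delta)$ be nonnegative integers with sum $n$, where $\Delta\ge2$ and $n_\Delta>0$. Both $\Delta$ and $\bn$ may depend on $n$. We write $\cH(n,r,\bn)$ for a uniformly random simple $r$-uniform hypergraph with $n_i$ vertices of degree $i$ for each $i$, assuming that one exists. Put
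\[
f(x):=\frac1n\sum_{i=1}^\Delta n_ix^i,\qquad d_1:=f'(1),\qquad d_2:=f''(1),
\]
and note that $1\le d_1\le 1+d_2$.

\subsection{The matching process}

Dyer, Frieze and Pittel \cite{DFP} analyzed the matching process on sparse random graphs. For nearly regular hypergraphs of growing degree, see Bennett and Bohman \cite{BeBo} and the recent work of Keevash \cite{Kee}. Bal and Bennett \cite{BB} proved the following theorem under the stronger hypotheses $d_1,d_2=\Theta(1)$ and $\Delta=o(n^{1/3})$.

\begin{theorem}\label{thm:match}
Assume that $d_2=O(1)$, and define
\[
g(x):=\frac1{d_1^{\,r-1}}-\int_x^1\frac{dz}{f'(z)^{r-1}}.
\]
Then $g$ has a unique zero in $(0,1)$, and whp the matching process on $\cH(n,r,\bn)$ leaves $f(g^{-1}(0))\,n+o(n)$ vertices uncovered.
\end{theorem}

For regular hypergraphs the answer has a closed form, also found in \cite{BB}.

\begin{corollary}\label{cor:reg}
If $\Delta$ is fixed, $n_\Delta=n$ and $\kappa:=(r-1)(\Delta-1)\ge2$, then whp the number of uncovered vertices is $\kappa^{-\Delta/(\kappa-1)}n+o(n)$.
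\end{corollary}

\subsection{The independent process}

Wormald \cite{Wor} analyzed the independent process on random regular graphs. Graphs with given degrees were treated by Bermolen, Jonckheere and Moyal \cite{BJM} and by Brightwell, Janson and Luczak \cite{BJL}. Bal and Bennett \cite{BB} proved the next theorem assuming $d_1,d_2=\Theta(1)$ and $\Delta=o(n^{1/4}/\log^{1/2}n)$.

\begin{theorem}\label{thm:ind}
Assume that $d_2=O(1)$, and let $\alpha,\beta$ solve
\begin{equation}\label{eq:ab}
\alpha'=\frac{f'(1-\alpha^{r-1})}{d_1f(1-\alpha^{r-1})},\qquad
\beta'=-\frac1{f(1-\alpha^{r-1})},\qquad \alpha(0)=0,\quad\beta(0)=1.
\end{equation}
Then whp the independent process on $\cH(n,r,\bn)$ selects $\beta^{-1}(0)\,n+o(n)$ vertices.
\end{theorem}

In Section \ref{sec:setup} we view both processes as instances of one packing process, and we run that process so that its state can be read off from the positions of two lines. In Section \ref{sec:conc} we prove a law of large numbers and deduce the theorems. Apart from textbook tools, we quote only standard bounds on the probability that a random pairing is simple.

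\subsection{Connections to other results}

There are two established approaches to results of this kind. The first tracks the number of vertices of each degree. In \cite{BB} this gives one system of $\Delta$ differential equations and another of $\Delta+r$. For each system the authors verify an explicit solution and obtain concentration from a theorem of Warnke \cite{War}. Noiry, Sentenac and Perchet \cite{NSP} use a similar method for an online matching rule with capacities.

The second approach is local; see Gamarnik and Goldberg \cite{GG}, Nie and Verstra\"ete \cite{NV} and, in the greatest generality, Krivelevich, M\'esz\'aros, Michaeli and Shikhelman \cite{KMMS}. One proves local convergence to a tree, bounds the length of chains of dependent decisions, derives a variance estimate, and then analyzes the process on the tree. Our equation \eqref{eq:ode} is the one that such a tree computation predicts, and special cases appear in those papers. Our proof needs none of these four steps. On the other hand, the local approach also covers deterministic hypergraphs of large girth, and ours does not.

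Several of our ingredients are borrowed. Generating a random pairing from uniform labels and a descending line is Kim's cut-off line algorithm \cite{Kim}. Janson and Luczak \cite{JL} used the Glivenko--Cantelli theorem in place of the differential equations method in their work on the $k$-core. The two-sided pairing model is the one used in \cite{BB}, and the idea of leaving rejected vertices unexposed comes from \cite{BJL}. Claim \ref{clm:lln} is a variant of the classical Glivenko--Cantelli theorem for lower layers (see \cite{Wri}). What appears to be new is the use of a line on each side of the pairing. The \emph{product} of the two heights behaves like a single cut-off line, whichever side moves, and this yields the differential equation through the three counts in \eqref{eq:three}.

\section{Setting up the analysis}\label{sec:setup}

Let $N:=d_1n$. Represent each vertex of degree $i$ by a group of $i$ \textbf{points}, and each of $N/r$ edges by a group of $r$ points. A \textbf{pairing} is a bijection between the $N$ vertex points and the $N$ edge points. It defines a hypergraph, which is \textbf{simple} if no edge meets a vertex twice and no two edges have the same vertices. Every simple hypergraph with the prescribed degrees comes from the same number of pairings. So a uniform pairing, conditioned to be simple, gives $\cH(n,r,\bn)$, up to the irrelevant choice of which vertices get which degrees.

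If $d_2=O(1)$, then the pairing is simple with probability $\Omega(1)$. For $r=2$ this is Janson's theorem \cite[Theorem 1.1]{Jan} that a configuration multigraph with degree sum $N\to\infty$ and sum of squared degrees $O(N)$ is simple with probability $\Omega(1)$. For $r\ge3$ we use its bipartite analogue, due to Blanchet and Stauffer \cite{BS} (see also \cite{Jan}): if the group sizes $s_i$ and $t_j$ on the two sides are $o(N)$ and $\sum_{i,j}s_i(s_i-1)t_j(t_j-1)=O(N^2)$, then with probability $\Omega(1)$ no two groups are joined twice. This applies because $\Delta=O(\sqrt n)$. Repeated edges are then negligible, since the expected number of pairs of edges on the same $r$ distinct vertices is at most
\[
\frac{(N/r)^2\,r!\,(d_2n)^r}{N(N-1)\cdots(N-2r+1)}=O(N^{2-r})=o(1).
\]
Hence anything that holds whp for the uniform pairing also holds whp after conditioning on simplicity.

\subsection{The packing process}

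More generally, take two sides of $N$ points each, and partition each side into nonempty groups. Call the groups on one side \textbf{items} and those on the other side \textbf{bins}. Each bin $b$ has an integer \textbf{capacity} $c_b\ge1$. Choose a uniform pairing between the sides, and give each item $a$ an independent uniform arrival time $t_a\in(0,1)$. A bin $b$ is \textbf{full} once at least $c_b$ of its points are paired with points of accepted items. The \textbf{packing process} accepts an item on arrival unless one of its points is paired with a point of a full bin.

On a simple hypergraph, the matching process is the case where the items are the edges and the bins are the vertices, with capacity $1$. The independent process is the case where the items are the vertices and the bins are the edges, with capacity $r-1$.

We assume that, for some constant $C$,
\begin{equation}\label{eq:C}
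\sum_G|G|^2\le CN,
\end{equation}
where $G$ runs over all items and bins. In the hypergraph case the sum is $(d_1+d_2)n+rN$, so \eqref{eq:C} follows from $d_2=O(1)$. Define
\[
F(z):=\frac1N\sum_az^{|a|},\qquad \phi(z):=F'(z),\qquad
\psi(z):=\frac1N\sum_b|b|\;\mathbb P\big[\mathrm{Bin}(|b|-1,\,1-z)<c_b\big].
\]
These are nondecreasing functions from $[0,1]$ to $[0,1]$. By \eqref{eq:C} they are $C$-Lipschitz, since a probability determined by $k$ independent trials is $k$-Lipschitz in the success probability. Also, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
\psi(z)\ge\frac1N\sum_b|b|\,z^{|b|-1}\ge z^C.
\end{equation}
Let $y$ be the unique solution on $[0,1]$ of
\begin{equation}\label{eq:ode}
y'=-\phi(\psi(y)),\qquad y(0)=1.
\end{equation}
It exists on the whole interval because $-1\le y'\le0$ keeps $y(t)$ in $[1-t,1]$.

\begin{theorem}\label{thm:pack}
Assume \eqref{eq:C} and let $N\to\infty$. Then whp the number of items accepted by the packing process is
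\[
N\int_0^1F\big(\psi(y(t))\big)\,dt+o(N).
\]
\end{theorem}

\subsection{Two cut-off lines}

We build the pairing while the process runs. Give each of the $2N$ points an independent uniform \textbf{label} in $(0,1)$. To \textbf{reveal} a point is to pair it with the unpaired point of highest label on the other side, and we say that this partner is \textbf{drawn}. When an item arrives, we do the following.
\begin{itemize}
\item If it contains a paired point, reject it.
\item Otherwise accept it and reveal all its points. Then reveal all unpaired points of the bins that have just become full.
\end{itemize}
After time $1$, reveal the remaining item points. Points waiting to be revealed are always taken in a fixed order that does not depend on the labels.

Let $u$ be the label of the last bin point drawn, and $v$ the label of the last item point drawn, with $u=v=1$ initially. These are the heights of the two \textbf{lines}. Let $U$ be the number of unpaired points on one side, which is the same for both sides.

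\begin{claim}\label{clm:law}
This procedure generates a uniform pairing, independent of the arrival times, and runs the packing process on it. The values of $uv$ after $1,2,\dots,N$ pairs have been formed are jointly distributed as $N$ independent uniform variables on $(0,1)$ listed in decreasing order.
\end{claim}

\begin{proof}
Condition on the arrival times, the pairs formed so far and the labels of the drawn points. This determines which point is revealed next. All it says about the labels of the unpaired points is that they lie below $u$ on the bin side and below $v$ on the item side. So these labels are independent and uniform on $(0,u)$ and $(0,v)$, respectively. Hence the next point drawn is uniform among the $U$ candidates, and the resulting pairing is uniform.

Moreover, the draw multiplies exactly one of $u,v$ by a factor whose conditional law is that of the maximum of $U$ independent uniform variables on $(0,1)$. Since $U$ runs through $N,N-1,\dots,1$ no matter which side is drawn from, the successive factors of $uv$ are independent with these laws. The same is true of the successive ratios when $N$ uniform variables are read in decreasing order, starting from $1$.

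Finally, when an item arrives, every full bin is completely paired, and every paired point of the item has its partner in a full bin. So the item is rejected exactly when the packing process rejects it.
\end{proof}

For $t\in[0,1]$, let $u(t),v(t),U(t)$ be the values once all items with $t_a<t$ have been handled. These functions are nonincreasing and left-continuous.

\begin{claim}\label{clm:state}
For all $t\in[0,1]$ the following hold.
\begin{enumerate}[(i)]
\item A point of a bin $b$ is unpaired at time $t$ if and only if its label is less than $u(t)$ and fewer than $c_b$ labels of $b$ are at least $u(t)$.
\item A point of an item $a$ is unpaired at time $t$ if and only if its label is less than $v(t)$ and $a$ was not accepted before time $t$.
\item An item $a$ is accepted if and only if all its labels are less than $v(t_a)$.
\end{enumerate}
\end{claim}

\begin{proof}
On each side, the drawn points lie on or above the line and the unpaired points lie below it. So in a group with no revealed points, the unpaired points are exactly those below the line. A bin $b$ that is not full has no revealed points and fewer than $c_b$ drawn points. A full bin has no unpaired points and at least $c_b$ drawn points. This gives (i). An item that has not been accepted has no revealed points, and an accepted item has no unpaired points. This gives (ii) and (iii).
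\end{proof}

\section{Concentration and final proofs}\label{sec:conc}

The lines depend on the labels, so we need a law of large numbers that holds for all positions of the lines at once. For convenience, give the bins independent uniform times too. Place each point in the unit square, with the time of its group as first coordinate and its label as second. Each position is uniform, and different groups are independent. A \textbf{down-set} is a region $\{(s,z):z<h(s)\}$, where $h:[0,1]\to[0,1]$ is nonincreasing.

\begin{claim}\label{clm:lln}
For regions $D,D'$ of the square, let $Z(D,D')=\sum_GZ_G$, where $Z_G\in[0,|G|]$ is a given function of which points of $G$ lie in $D$ and which lie in $D'$. Then for each fixed $\eps>0$, whp
\[
|Z(D,D')-\E Z(D,D')|\le\eps N\qquad\text{for all down-sets }D,D'.
\]
\end{claim}

\begin{proof}
Fix $K$ and cut the square into a $K\times K$ grid of half-open cells. Let $D_-$ be the union of the cells contained in $D$, and call a cell a boundary cell of $D$ if it meets both $D$ and its complement. Each of the $2K-1$ rising diagonals of the grid contains at most one boundary cell, so these cells have total area at most $2/K$. Let $W$ be the total size of the groups that have a point in a boundary cell of $D$ or $D'$. Then
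\[
|Z(D,D')-Z(D_-,D'_-)|\le W,\qquad \E W\le\frac4K\sum_G|G|^2\le\frac{4CN}K.
\]
As $D$ and $D'$ vary, the number of different random variables $W$ and $Z(D_-,D'_-)$ is bounded in terms of $K$. Each is a sum over groups of independent terms in $[0,|G|]$, and so has variance at most $CN$. By Chebyshev's inequality, whp all of them are within $N/K$ of their means. In that case, for all $D,D'$,
\[
|Z(D,D')-\E Z(D,D')|\le W+\frac NK+\E W\le\frac{(8C+2)N}K.
\]
Now take $K\ge(8C+2)/\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pack}}

\begin{proof}
Fix $z,t\in[0,1]$ and a nonincreasing $h:[0,1]\to[0,1]$. Say that an item $a$ is \emph{low} if all its labels are less than $h(t_a)$. Consider the following three counts.
\begin{itemize}
\item The number of bin points with label less than $z$ whose bin $b$ has fewer than $c_b$ labels that are at least $z$. Its mean is $Nz\psi(z)$.
\item The number of item points with label less than $h(t)$ whose item is not a low item arriving before $t$. Given that a point of $a$ has label less than $h(t)$ and that $t_a=s<t$, the item is low with probability $h(s)^{|a|-1}$, because $h(t)\le h(s)$. So the mean is $Nh(t)\big(1-\int_0^t\phi(h(s))\,ds\big)$.
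\item The number of low items. Its mean is $N\int_0^1F(h(s))\,ds$.
\end{itemize}
Each count has the form in Claim \ref{clm:lln}. For the first, use the region under the constant $z$. For the second, use the regions under the constant $h(t)$ and under $h\mathbf 1_{[0,t)}$. For the third, use the region under $h$. Thus whp all three counts are within $o(N)$ of their means, uniformly in $z,t,h$, and we may substitute $z=u(t)$ and $h=v$. By Claim \ref{clm:state}, the first two counts then equal $U(t)$ and the third is the number $A$ of accepted items. Also, by Claim \ref{clm:law} and the Glivenko--Cantelli theorem, whp $uv=U/N+o(1)$ throughout.

Put
\[
w(t):=1-\int_0^t\phi(v(s))\,ds\ \ge\ 1-t.
\]
We have shown that there is some $\eps=\eps(N)\to0$ such that whp $A/N$ is within $\eps$ of $\int_0^1F(v(t))\,dt$ and, at every time $t\in[0,1]$,
\begin{equation}\label{eq:three}
uv,\qquad u\,\psi(u),\qquad vw\qquad\text{are all within $\eps$ of }U/N.
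\end{equation}
The rest of the proof is deterministic. Let $T$ be the last time in $[0,1]$ with $U(T)\ge\sqrt\eps\,N$. On $[0,T]$ we have $u,v\ge uv\ge\sqrt\eps/2$ for large $N$, so we may cancel $u$ or $v$ in \eqref{eq:three} to get
\[
|v-\psi(u)|\le4\sqrt\eps,\qquad|u-w|\le4\sqrt\eps.
\]
Hence $v=\psi(w)+O(\sqrt\eps)$ on $[0,T]$. Comparing the definition of $w$ with \eqref{eq:ode} gives
\[
|w(t)-y(t)|\le C^2\int_0^t|w(s)-y(s)|\,ds+O(\sqrt\eps)\qquad(t\le T).
\]
By Gronwall's inequality $w=y+O(\sqrt\eps)$, and so $v=\psi(y)+O(\sqrt\eps)$, on $[0,T]$.

It remains to check that $T=1-o(1)$. If $T<1$, then an item $a$ arrives at time $T$ and takes $U$ below $\sqrt\eps\,N$. The bin points paired in this step lie in at most $|a|\le\sqrt{CN}$ bins, which by Cauchy--Schwarz and \eqref{eq:C} contain at most $(CN)^{3/4}$ points. So $U(T)=o(N)$, and \eqref{eq:jensen} gives
\[
(1-T)^{C+1}\le w(T)\,\psi(w(T))=U(T)/N+o(1)=o(1).
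\]
Since $F$ is Lipschitz and $0\le F\le1$, we conclude that $A/N=\int_0^1F(\psi(y(t)))\,dt+o(1)$.
\end{proof}

In both applications below, $r,\Delta\ge2$ implies that $\phi(\psi(z))<1$ for $z<1$. As $y(t)<1$ for $t>0$, it follows that $y>0$ on all of $[0,1]$.

\subsection{Proof of Theorem \ref{thm:match}}

\begin{proof}
The items are the edges, and the bins are the vertices with capacity $1$. Thus
\[
F(z)=\frac{z^r}r,\qquad\psi(z)=\frac{f'(z)}{d_1},\qquad y'=-\left(\frac{f'(y)}{d_1}\right)^{r-1}.
\]
Hence $g(y(t))=(1-t)/d_1^{\,r-1}$, as the two sides agree at $t=0$ and have the same derivative. Since $g$ is strictly increasing, its unique zero is $y(1)$. By Theorem \ref{thm:pack}, whp the number of covered vertices is, up to $o(n)$,
\[
N\int_0^1\psi(y)^r\,dt=-n\int_0^1f'(y)\,y'\,dt=n-nf(y(1)).\qedhere
\]
\end{proof}

In the regular case $f(x)=x^\Delta$ and $y'=-y^\kappa$. So $y(1)=\kappa^{-1/(\kappa-1)}$, which proves Corollary \ref{cor:reg}.

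\subsection{Proof of Theorem \ref{thm:ind}}

\begin{proof}
The items are the vertices, and the bins are the edges with capacity $r-1$. Thus
\[
F(z)=\frac{f(z)}{d_1},\qquad\psi(z)=1-(1-z)^{r-1},\qquad y'=-\frac{f'(\psi(y))}{d_1}.
\]
By Theorem \ref{thm:pack}, whp the independent set has size $\tau(1)n+o(n)$, where $\tau(t):=\int_0^tf(\psi(y(s)))\,ds$. Since $\tau'>0$, we may define $\alpha$ and $\beta$ on $[0,\tau(1)]$ by
\[
\alpha(\tau(t))=1-y(t),\qquad\beta(\tau(t))=1-t.
\]
Then $\psi(y)=1-\alpha^{r-1}$, and the chain rule shows that $\alpha,\beta$ satisfy \eqref{eq:ab}. That system is locally Lipschitz while $0\le\alpha<1$, so this is its unique solution. Therefore $\beta^{-1}(0)=\tau(1)$.
\end{proof}

\section{Concluding remarks and open questions}

Bal and Bennett asked which hypotheses of their theorems can be weakened. Theorems \ref{thm:match} and \ref{thm:ind} show that a bounded second moment is enough, with no further condition on $\Delta$. Other capacities in Theorem \ref{thm:pack} cover the greedy construction of a subhypergraph of maximum degree at most $c$, and of a vertex set meeting every edge in at most $c$ vertices.

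Claims \ref{clm:law} and \ref{clm:state} are exact for all group sizes, and \eqref{eq:C} is used only in the estimates that follow them. This suggests the following question.

\begin{opq}
Can the two lines be followed accurately enough to give the number of uncovered vertices, up to a factor $1+o(1)$, in random $\Delta$-regular hypergraphs with $\Delta\to\infty$?
\end{opq}

\end{document}
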